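\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{mathpazo}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{set}[thm]{Setup}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem*{quest}{Main Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\omt}{\widetilde\omega}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\reg}{\mathrm{reg}}
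\newcommand{\sing}{\mathrm{sing}}
\newcommand{\KE}{\mathrm{KE}}
\newcommand{\PSH}{\mathrm{PSH}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[Strict positivity of K\"ahler-Einstein currents: a short proof]
{A short proof of the strict positivity of K\"ahler-Einstein currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A singular K\"ahler-Einstein metric on a compact klt pair dominates a K\"ahler form. This was proved by Guedj, Guenancia and Zeriahi under smoothability assumptions and, in non-positive curvature, for threefolds. The general case was obtained by Chen, Chiu, Hallgren, Sz\'ekelyhidi, T\^o and Tong from uniform heat kernel estimates. We give a short proof in which the a priori estimates of these works are replaced by the comparison principle and an integration by parts. It applies to every positive current with bounded potentials and Ricci curvature bounded below in a K\"ahler class of a compact normal space, and it gives an explicit constant.
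\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{The main problem}

Let $(X,\om)$ be a compact normal K\"ahler space of dimension $n$ and let $D$ be an effective $\Q$-divisor such that $(X,D)$ is klt. A singular K\"ahler-Einstein metric, in the sense of \cite{EGZ09,BBEGZ}, is a positive current $\om_\KE=\om+dd^c\f$ whose potential $\f$ is \emph{bounded} and solves
\begin{equation}\label{KE}\tag{KE}
(\om+dd^c\f)^n=e^{\lambda\f}\mu_{(X,D),h}.
\end{equation}
Here $\lambda\in\{1,0,-1\}$, and $\mu_{(X,D),h}$ is the measure attached to a smooth metric $h$ on $K_X+D$ with curvature $\lambda\om$. On $X_\reg$ one has $\Ric\om_\KE=-\lambda\om_\KE+[D]$. Guedj, Guenancia and Zeriahi \cite{GGZ} raised the following problem.

\begin{quest}
Does there exist $c>0$ such that $\om_\KE\ge c\,\om$ on $X$?
\end{quest}

For a smooth metric on a compact manifold, a quantitative bound of this kind comes from the Chern-Lu inequality and the maximum principle. On a singular space the maximum need not be attained. Passing to smooth approximations on a resolution does not immediately help, because their Ricci curvature tends to $-\infty$ along the divisors of positive discrepancy.

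\medskip
\noindent{\bf Known proofs.} The answer is yes, and it has been reached along two routes.

\smallskip
\noindent$\bullet$ \emph{Smoothing.} Building on an argument of Ruan and Zhang \cite{RZ}, Theorems~A, B and~C of \cite{GGZ} treat Ricci-flat metrics on globally smoothable spaces, near smoothable isolated singularities, and in dimension three. That paper also has versions for pairs and for $\lambda\neq0$. The proofs use uniform estimates for Monge-Amp\`ere equations in families, boundary estimates for the Dirichlet problem, and the classification of terminal threefold singularities.

\smallskip
\noindent$\bullet$ \emph{Heat kernels.} After work of Sz\'ekelyhidi \cite{Sze}, the question was settled by Chen, Chiu, Hallgren, Sz\'ekelyhidi, T\^o and Tong \cite[Theorems~1.1 and~1.2]{CCHSTT}; see also \cite{GS} for related results. They approximate $\om_\KE$ by K\"ahler metrics on a resolution which satisfy a lower Ricci bound up to an error that is small in $L^1$. They prove local smooth convergence using the $L^\infty$ estimate of \cite{EGZ09}, a stability estimate and Savin's perturbation theorem \cite{Sav}. They then conclude with the uniform heat kernel bounds of Guo, Phong, Song and Sturm \cite{GPSS}. This is the simplest general proof that we know of, and it is the one invoked in recent work such as \cite{GSS,FS}.

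\subsection*{Statement of the results}

Our aim is to prove the following theorem with classical tools only.

\begin{bigthm}\label{thmA}
Let $(X,\om)$ be a compact normal K\"ahler space and let $(X,D)$ be a klt pair with $D$ effective. Every singular K\"ahler-Einstein metric $\om_\KE\in[\om]$ of $(X,D)$ satisfies $\om_\KE\ge c\,\om$ on $X$ for some $c>0$.
\end{bigthm}

There is no assumption on smoothability, on the dimension or on the sign of the curvature. The case $D=0$, $\lambda=0$ thus contains Theorems~A, B and~C of \cite{GGZ}. The proof uses only the boundedness of $\f$ and a lower bound for the Ricci current (Definition~\ref{def:ric}), and it gives the following statement.

\begin{bigthm}\label{thmB}
Let $(X,\om)$ be a compact normal K\"ahler space of dimension $n$, and let $K\ge0$ be an upper bound for the bisectional curvature of $\om$ on $X_\reg$. Let $T=\om+dd^c\f$ with $\f\in\PSH(X,\om)\cap L^\infty(X)$. Assume that $T$ has a Ricci current and that
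\begin{equation}\label{hyp}\tag{R}
\Ric T\ge-aT-b\,\om\quad\text{on }X_\reg
\end{equation}
for some constants $a,b\ge0$. Then, with $A:=b+K+1$ and $\osc\f:=\sup\f-\inf\f$,
\[
T\ \ge\ \frac{e^{-A\osc\f}}{a+nA}\;\om\quad\text{on }X.
\]
\end{bigthm}

This is the constant that the maximum principle gives when $X$ and $T$ are smooth. In \cite[Theorem~1.2]{CCHSTT} it is assumed in addition that $T$ is smooth on $X_\reg$ outside a divisor and that $T^n$ has an $L^p$ density for some $p>1$. Neither assumption is needed here.

The proof takes place on a resolution $\pi:Y\to X$ and has three steps.

\smallskip
\emph{Step 1.} We solve smooth Monge-Amp\`ere equations in K\"ahler classes slightly larger than $\pi^*[\om]$. The regularization is chosen so that \emph{$\f$ is a subsolution of each of them}. The solutions $\om_j$ then have potentials above $\f$, and a comparison of total masses gives $\om_j\to\pi^*T$ weakly. This replaces the $L^\infty$ and stability estimates.

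\smallskip
\emph{Step 2.} The metrics $\om_j$ satisfy \eqref{hyp} up to an error whose mass tends to zero. The reason is that exceptional divisors have degree zero against $\pi^*\om^{n-1}$.

\smallskip
\emph{Step 3.} We do not look for a pointwise bound on $\tr_{\om_j}\pi^*\om$. Integrating the Chern-Lu inequality over a superlevel set shows that \emph{the usual bound holds outside a set whose volume is controlled by the mass of the error}. Such a bound passes to weak limits. This replaces the heat kernel estimates, and it makes smooth convergence unnecessary.

\smallskip
The simplification lies in Steps~1 and~3. The shape of the approximating equation, Lemma~\ref{lem:eq} and Step~2 are, up to minor changes, in the proof of \cite[Proposition~3.1]{CCHSTT}. The mechanism of Step~2 goes back to the work of Enoki \cite{Eno} and Guenancia \cite{Gue} on the stability of tangent sheaves. Bounding perturbed solutions from below by the unperturbed one is a familiar device, see e.g.\ \cite[Lemma~3.2]{FS}. The point in Step~1 is that the volume gained by enlarging the class pays for removing the zeros of the density, so that the device applies to smooth approximations. The test function in Step~3 is the usual one from the weak maximum principle.

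\subsubsection*{Contents}
Section~\ref{sec:prelim} states the classical results that we use. Steps~1 and~2 occupy Section~\ref{sec:approx}. Step~3 is carried out in Section~\ref{sec:pos}, where Theorem~\ref{thmB} is proved. In Section~\ref{sec:KE} we deduce Theorem~\ref{thmA}, together with a local statement for isolated singularities.

\section{Positive currents and Ricci curvature}\label{sec:prelim}

All spaces are connected. We write $dd^c=i\partial\bar\partial$ and $\Delta_{\omt}=\tr_{\omt}dd^c$, and we normalize integration currents by $dd^c\log|g|^2=[\operatorname{div}g]$.

\subsection{Currents on normal spaces}

Let $X$ be a compact normal space of dimension $n$. A K\"ahler form $\om$ on $X$ is locally induced by a K\"ahler form on an open subset of $\C^N$, through a local embedding. Bisectional curvature decreases on complex submanifolds and $X$ is compact, so the bisectional curvature of $\om$ on $X_\reg$ is bounded above by some $K\ge0$. In particular
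\begin{equation}\label{ricom}
\Ric\om\le nK\om\quad\text{on }X_\reg.
\end{equation}
If $\f\in\PSH(X,\om)$ is bounded and $T=\om+dd^c\f$, the measure $T^n$ is defined on $X_\reg$ by \cite{BT82}.

\begin{defi}\label{def:ric}
We say that $T$ \emph{has a Ricci current} if $T^n=e^F\om^n$ on $X_\reg$ with $F\in L^1_{\rm loc}(X_\reg)$. We then set $\Ric T:=\Ric\om-dd^cF$ on $X_\reg$.
\end{defi}

\begin{thm}[Grauert-Remmert \cite{GR}]\label{thm:ext}
Let $U$ be a normal space, $Z\subset U$ a nowhere dense analytic subset, and $w$ a psh function on $U\setminus Z$. If $w$ is locally bounded above near $Z$, or if $\operatorname{codim}Z\ge2$, then $w$ extends uniquely to a psh function on $U$.
\end{thm}

In particular, since $\f$ is bounded, an inequality $T\ge c\,\om$ holds on $X$ once it holds on $X_\reg$.

\subsection{Quasi-psh functions on compact K\"ahler manifolds}

Let $(Y,\Om)$ be a compact K\"ahler manifold of dimension $n$, and let $\beta$ be a smooth closed semipositive $(1,1)$-form. We use the following basic facts, for which we refer to \cite{BT82} and \cite[Chapters~8 and~9]{GZ}.

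\begin{enumerate}
\item[(P1)] If $u\in\PSH(Y,\beta)$ is bounded, then $(\beta+dd^cu)^n$ has total mass $\int_Y\beta^n$ and puts no mass on proper analytic subsets.
\item[(P2)] \emph{Comparison principle.} If $\beta$ is K\"ahler and $u,v\in\PSH(Y,\beta)$ are bounded, then
$\int_{\{u<v\}}(\beta+dd^cv)^n\le\int_{\{u<v\}}(\beta+dd^cu)^n$.
\item[(P3)] The set $\{u\in\PSH(Y,\Om):\sup u=0\}$ is compact in $L^1$. Consequently, if $u_j,u\in\PSH(Y,\Om)$ and $u_j\to u$ in measure, then $u_j\to u$ in $L^1$ and $\sup u_j\to\sup u$.
\end{enumerate}
For the second assertion of (P3), note that any $L^1$ cluster value of $u_j-\sup u_j$ differs from $u$ by a constant, hence equals $u-\sup u$.

\begin{thm}[Aubin, Yau \cite{Aub,Yau}]\label{thm:AY}
If $\beta$ is K\"ahler, $a>0$ and $g$ is a smooth positive function, there is a smooth function $u$ such that $\beta+dd^cu$ is K\"ahler and $(\beta+dd^cu)^n=e^{au}g\,\Om^n$.
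\end{thm}

\begin{thm}[Demailly {\cite[Th\'eor\`eme~9.1]{Dem82}, \cite[Theorem~1.1]{Dem94}}]\label{thm:Dem}
Let $\gamma$ be a smooth closed real $(1,1)$-form and let $\psi\in\PSH(Y,\gamma)$. There are smooth functions $\psi_j$ decreasing to $\psi$, and a decreasing sequence of continuous functions $\kappa_j\ge0$, such that
\[
\gamma+dd^c\psi_j\ge-\kappa_j\Om
\]
and $\kappa_j\to0$ at each point where the Lelong number of $\psi$ vanishes. In particular $\kappa_j\to0$ on $\{\psi>-\infty\}$.
\end{thm}

We also need the Chern-Levine-Nirenberg inequality, in its simplest form.

\begin{lem}\label{lem:CLN}
Let $v\le0$ be $B\Om$-psh, with $B>0$, and let $u$ be a smooth function with $\Om_u:=\Om+dd^cu\ge0$. Then
\[
\int_Y(-v)\,\Om\wedge\Om_u^{n-1}\le\int_Y(-v)\,\Om^n+(n-1)B\,(\osc u)\int_Y\Om^n .
\]
\end{lem}

\begin{proof}
We may assume $\inf u=0$. For $S=\Om_u^k\wedge\Om^{n-1-k}$ we have
\[
\int_Y(-v)(\Om_u-\Om)\wedge S=\int_Yu\,(-dd^cv)\wedge S\le B\,(\osc u)\int_Y\Om^n .
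\]
Now sum over $0\le k\le n-2$.
\end{proof}

\subsection{The Chern-Lu inequality}

\begin{prop}[\cite{Chern,Lu}]\label{prop:CL}
Let $\omt$ and $\theta$ be K\"ahler forms on a complex manifold and set $\tau=\tr_{\omt}\theta$. Assume that the bisectional curvature of $\theta$ is at most $K$ and that $\Ric\omt\ge-a\omt-b\theta-R$, where $a,b,K\ge0$ and $R$ is a semipositive $(1,1)$-form. Then
\[
\Delta_{\omt}\log\tau\ge-a-(b+K)\tau-\tr_{\omt}R .
\]
\end{prop}

\begin{proof}
At a given point, choose an $\omt$-unitary frame in which $\theta$ is diagonal, with eigenvalues $\tau_i$. The Chern-Lu formula for the identity map (see also \cite[\S7]{Rub}) reads
\[
\Delta_{\omt}\tau=|\nabla\partial\,\mathrm{id}|^2+\sum_i(\Ric\omt)_{i\bar i}\,\tau_i-\sum_{i,k}\mathrm{Rm}(\theta)_{i\bar ik\bar k},
\]
and $|\partial\tau|^2\le\tau\,|\nabla\partial\,\mathrm{id}|^2$ by Cauchy-Schwarz. The last sum is at most $K\tau^2$, and $(\Ric\omt)_{i\bar i}\ge-a-b\tau-\tr_{\omt}R$ for each $i$.
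\end{proof}

\section{Smooth approximation on a resolution}\label{sec:approx}

The following notation is in force in this section and the next one.

\begin{set}\label{setup}
Let $X,\om,K,T,\f,a,b,A$ be as in Theorem~\ref{thmB}, with $a>0$ and $\sup\f=0$. Let $\pi:Y\to X$ be a resolution of singularities such that $Y$ is K\"ahler, $\pi$ is an isomorphism over $X_\reg$, and $E:=\pi^{-1}(X_\sing)$ is a (possibly empty) reduced divisor. Set $\theta:=\pi^*\om$ and fix a K\"ahler form $\Om\ge2\theta$ on $Y$. We identify $Y\setminus E$ with $X_\reg$ and write $\f$ for $\f\circ\pi$.
\end{set}

Such a resolution exists by Hironaka's theorem; see \cite[Lemma~2.2]{CMM} for the K\"ahler property.

\subsection{The Monge-Amp\`ere equation on the resolution}

\begin{lem}\label{lem:eq}
There exist a smooth hermitian line bundle on $Y$ with curvature form $\Theta$, a holomorphic section $s$ of it with zero set $E$, and a function $\psi\in\PSH(Y,\gamma)$, where $\gamma:=\Ric\Om+\Theta+(a+b)\theta$, such that
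\begin{equation}\label{MA}
(\theta+dd^c\f)^n=e^{a\f}f\,\Om^n\quad\text{on }Y,\qquad f:=|s|^2e^{-\psi}.
\end{equation}
Moreover
\begin{equation}\label{degree}
\int_Y\Theta\wedge\theta^{n-1}=0 .
\end{equation}
\end{lem}

\begin{proof}
Write $T^n=e^{a\f-\rho}\om^n$ on $X_\reg$, with $\rho\in L^1_{\rm loc}$. Then \eqref{hyp} means that
\begin{equation}\label{rho}
dd^c\rho\ge-\Ric\om-(a+b)\om .
\end{equation}
By \eqref{ricom}, we may take $\rho$ to be $(nK+a+b)\om$-psh on $X_\reg$. As $X$ is normal, $X_\sing$ has codimension at least two, so $\rho$ is bounded above by Theorem~\ref{thm:ext}.

Next write $\theta^n=J\,\Om^n$. Locally on $Y$, the function $J$ is comparable to $\sum_I|g_I|^2$, where the $g_I$ are the $n\times n$ Jacobian minors of $\pi$ composed with a local embedding of $X$. The common zeros of the $g_I$ lie in $E$. By the Nullstellensatz and compactness, there is $k\ge1$ such that $|s|^2\le CJ$ on $Y$, where $s$ is the canonical section of $\mathcal O_Y(kE)$ and $|\cdot|$ is any smooth metric. Thus
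\[
\psi:=\rho+\log|s|^2-\log J
\]
is bounded above on $Y\setminus E$. On that set $dd^c\log|s|^2=-\Theta$ and $dd^c\log J=\Ric\Om-\Ric\theta$, so \eqref{rho} becomes $\gamma+dd^c\psi\ge0$. By Theorem~\ref{thm:ext}, $\psi$ extends to a $\gamma$-psh function on $Y$. Equation \eqref{MA} holds on $Y\setminus E$ by construction, hence on $Y$ by (P1).

Finally, the integral in \eqref{degree} is a multiple of $\int_E\pi^*\om^{n-1}$, which vanishes because $\dim\pi(E)\le n-2$.
\end{proof}

\subsection{Approximation from above}

Let $\psi_j$ and $\kappa_j$, $j\ge1$, be given by Theorem~\ref{thm:Dem}. Set $t_j:=2^{-j}$ and $\theta_j:=\theta+t_j\Om$, so that $\theta_j$ is K\"ahler and $\theta_j\le\Om$. \emph{Having fixed these}, choose numbers $\e_j>0$ decreasing to $0$ and so small that $\e_je^{-\psi_j}\le t_j^n$ on $Y$. The smooth positive functions
\[
f_j:=(|s|^2+\e_j)\,e^{-\psi_j}
\]
converge to $f$ almost everywhere. Since $\psi\le\psi_j\le\psi_1$, they satisfy
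\begin{equation}\label{fj}
c_0|s|^2\le f_j\le f+t_j^n,\qquad c_0:=e^{-\sup\psi_1}.
\end{equation}
By Theorem~\ref{thm:AY} there are K\"ahler forms $\om_j=\theta_j+dd^cu_j$ on $Y$ such that
\begin{equation}\label{MAj}
\om_j^n=e^{au_j}f_j\,\Om^n .
\end{equation}

\begin{prop}\label{prop:conv}
We have $u_j\ge\f$ for all $j$, $u_j\to\f$ in $L^1(Y)$, and $\sup u_j\to0$. In particular $\limsup_j\osc u_j\le\osc\f$, and $\om_j^n\ge c_1|s|^2\Om^n$ for some $c_1>0$ independent of $j$.
\end{prop}

\begin{proof}
Expand the $n$-th power and keep the two extreme terms. Using \eqref{MA}, $\f\le0$ and \eqref{fj}, we get
\[
(\theta_j+dd^c\f)^n\ \ge\ (\theta+dd^c\f)^n+t_j^n\Om^n\ \ge\ e^{a\f}(f+t_j^n)\,\Om^n\ \ge\ e^{a\f}f_j\,\Om^n .
\]
By the comparison principle (P2),
\[
\int_{\{u_j<\f\}}e^{a\f}f_j\,\Om^n\le\int_{\{u_j<\f\}}e^{au_j}f_j\,\Om^n .
\]
Hence $\f\le u_j$ almost everywhere, and therefore everywhere since both functions are quasi-psh. It follows that
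\[
0\le c_0\int_Y(e^{au_j}-e^{a\f})|s|^2\Om^n\le\int_Y(e^{au_j}-e^{a\f})f_j\,\Om^n=\int_Y\theta_j^n-\int_Ye^{a\f}f_j\,\Om^n .
\]
By \eqref{MA} and (P1), $f$ is integrable and $\int_Ye^{a\f}f\,\Om^n=\int_Y\theta^n$. So the right-hand side tends to $0$, by dominated convergence. As $|s|>0$ almost everywhere, $u_j\to\f$ in measure, and (P3) applies. The last assertion holds with $c_1=c_0e^{a\inf\f}$.
\end{proof}

\subsection{Ricci curvature of the approximations}

\begin{prop}\label{prop:ric}
There are continuous semipositive $(1,1)$-forms $R_j$ on $Y$ such that
\[
\Ric\om_j\ge-a\om_j-b\theta-R_j\qquad\text{and}\qquad\int_YR_j\wedge\om_j^{n-1}\longrightarrow0 .
\]
\end{prop}

\begin{proof}
Fix $C>0$ with $\Theta\ge-C\Om$. The function $x\mapsto\log(e^x+\e_j)$ is convex and $dd^c\log|s|^2=-\Theta$ outside $E$. Therefore
\[
\Theta_j:=\Theta+dd^c\log(|s|^2+\e_j)\ \ge\ \frac{\e_j}{|s|^2+\e_j}\,\Theta\ \ge\ -\frac{C\e_j}{|s|^2+\e_j}\,\Om
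\]
outside $E$, and on $Y$ by continuity. Set
\[
\eta_j:=\kappa_j+\frac{C\e_j}{|s|^2+\e_j},\qquad R_j:=\Theta_j+\eta_j\Om\ge0 .
\]
From \eqref{MAj} and the definition of $\gamma$ we obtain
\[
\Ric\om_j=-a\om_j-b\theta+at_j\Om+(\gamma+dd^c\psi_j)-\Theta_j\ \ge\ -a\om_j-b\theta-R_j .
\]
By Stokes' theorem,
\[
\int_YR_j\wedge\om_j^{n-1}=\int_Y\Theta\wedge\theta_j^{n-1}+\int_Y\eta_j\,\Om\wedge\om_j^{n-1}.
\]
The first term on the right tends to $0$ by \eqref{degree}.

For the second term, consider the quasi-psh function $v:=\psi+\log|s|^2-C'$, where $C'$ is chosen so that $v\le-1$. The continuous functions $\eta_j$ decrease with $j$ and tend to $0$ on $\{v>-\infty\}$. Given $\delta>0$, the sets $\{\eta_j+\delta v\ge0\}$ are thus compact and decreasing, with empty intersection. So for $j$ large we have $\eta_j\le\delta(-v)$ on $Y$, and
\[
0\le\int_Y\eta_j\,\Om\wedge\om_j^{n-1}\le\delta\int_Y(-v)\,\Om\wedge(\Om+dd^cu_j)^{n-1}.
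\]
The last integral is bounded independently of $j$, by Lemma~\ref{lem:CLN} and Proposition~\ref{prop:conv}. Since $\delta$ is arbitrary, the second term tends to $0$ as well.
\end{proof}

\section{Strict positivity}\label{sec:pos}

\subsection{A Schwarz lemma outside a small set}

The next estimate involves no Sobolev or Poincar\'e constant, so it is insensitive to the degeneration of the metrics $\om_j$.

\begin{prop}\label{prop:schwarz}
Let $\omt=\theta+t\Om+dd^cu$ be a K\"ahler form on $Y$, with $t\ge0$. Assume that $\Ric\omt\ge-a\omt-b\theta-R$ for a continuous semipositive form $R$. For $\delta>0$ set
\[
B:=\big\{\tr_{\omt}\theta>(a+nA+\delta)\,e^{\delta+A\osc u}\big\}.
\]
Then
\[
\int_B\omt^n\le\frac n\delta\int_YR\wedge\omt^{n-1}.
\]
\end{prop}

\begin{proof}
We may assume $\inf u=0$. Set $\tau:=\tr_{\omt}\theta$ and $H:=\log\tau-Au$, a smooth function on the open set $\{\tau>0\}$. We have $-\Delta_{\omt}u\ge\tau-n$ and $A=b+K+1$, so Proposition~\ref{prop:CL} gives
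\begin{equation}\label{lapH}
\Delta_{\omt}H\ge\tau-(a+nA)-\tr_{\omt}R
\end{equation}
on $Y\setminus E$. By continuity \eqref{lapH} holds on all of $\{\tau>0\}$.

Let $L:=\log(a+nA+\delta)$. Choose a smooth non-decreasing function $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,L]$ and to $1$ on $[L+\delta,+\infty)$. Since $H\le\log\tau$, the function $\chi(H)$ is supported in the compact set $\{\tau\ge a+nA+\delta\}$. On that set \eqref{lapH} yields $\Delta_{\omt}H\ge\delta-\tr_{\omt}R$. Integrating by parts,
\[
\int_Y\chi(H)\,(\delta-\tr_{\omt}R)\,\omt^n\le\int_Y\chi(H)\,\Delta_{\omt}H\;\omt^n=-\int_Y\chi'(H)\,|\partial H|^2_{\omt}\;\omt^n\le0 .
\]
On $B$ we have $H>L+\delta$, hence $\chi(H)=1$. Therefore
\[
\delta\int_B\omt^n\le\int_Y(\tr_{\omt}R)\,\omt^n=n\int_YR\wedge\omt^{n-1}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}

Condition \eqref{hyp} persists when $a$ increases, and the claimed constant is continuous in $a$. We may therefore assume $a>0$ and work in Setup~\ref{setup}. Fix $\delta>0$ and set
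\[
C_\delta:=(a+nA+\delta)\,e^{\delta+A(\osc\f+\delta)},\qquad B_j:=\{\tr_{\om_j}\theta>C_\delta\}.
\]
By Proposition~\ref{prop:conv}, we have $\osc u_j\le\osc\f+\delta$ for $j$ large. Propositions~\ref{prop:conv}, \ref{prop:schwarz} and~\ref{prop:ric} then give, in this order,
\[
c_1\int_{B_j}|s|^2\Om^n\ \le\ \int_{B_j}\om_j^n\ \le\ \frac n\delta\int_YR_j\wedge\om_j^{n-1}\ \longrightarrow\ 0 .
\]
Since $|s|>0$ almost everywhere, it follows that $\int_{B_j}\Om^n\to0$.

Outside $B_j$ we have $\theta\le(\tr_{\om_j}\theta)\,\om_j\le C_\delta\,\om_j$. Thus
\[
C_\delta\,\om_j\ \ge\ (1-\mathbf 1_{B_j})\,\theta\quad\text{on }Y .
\]
The left-hand side converges weakly to $C_\delta(\theta+dd^c\f)$ by Proposition~\ref{prop:conv}, and the right-hand side converges to $\theta$ in $L^1$. Hence $C_\delta(\theta+dd^c\f)\ge\theta$ as currents on $Y$. Letting $\delta\to0$, we get
\[
(a+nA)\,e^{A\osc\f}\;T\ge\om
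\]
on $X_\reg$, and then on $X$ by Theorem~\ref{thm:ext}.\qed

\section{K\"ahler-Einstein currents}\label{sec:KE}

\subsection{The case of compact klt pairs}

Let $(X,\om)$ be a compact normal K\"ahler space and let $(X,D)$ be a klt pair, with $D=\sum d_iD_i$ effective. Let $h$ be a smooth metric on the $\Q$-line bundle $K_X+D$, with curvature form $\Theta_h$. In a coordinate chart of $X_\reg$, the associated measure is
\begin{equation}\label{mu}
\mu_{(X,D),h}=e^{w}\prod_i|g_i|^{-2d_i}\,dV_{\rm eucl},
\end{equation}
where $g_i$ is a local equation of $D_i$ and $w$ is the corresponding local weight of $h$. Thus $w$ is smooth and $dd^cw=\Theta_h$.

Theorem~\ref{thmA} is the case $G=0$, $\Theta_h=\lambda\om$ of the following statement. It also covers the results for pairs and for non-zero curvature in \cite[\S\S2, 4 and~5]{GGZ}.

\begin{thm}
Let $\lambda\in\R$ and $G\in\mathcal C^\infty(X)$. If $\f\in\PSH(X,\om)\cap L^\infty(X)$ solves
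\[
(\om+dd^c\f)^n=e^{\lambda\f+G}\mu_{(X,D),h},
\]
then $\om+dd^c\f\ge c\,\om$ on $X$ for some $c>0$.
\end{thm}

\begin{proof}
Set $T=\om+dd^c\f$. By \eqref{mu}, the logarithm of the density of $T^n$ is locally integrable on $X_\reg$, and
\[
\Ric T=-\lambda T+(\lambda\om-\Theta_h-dd^cG)+[D]\quad\text{on }X_\reg .
\]
The form in parentheses is smooth on the compact space $X$, so it is at least $-b\om$ for some $b\ge0$. Since $[D]\ge0$, condition \eqref{hyp} holds with $a=\max(\lambda,0)$, and Theorem~\ref{thmB} applies.
\end{proof}

\begin{rem}
For a solution of \eqref{KE} with $\lambda\le0$ one can take $a=b=0$, which gives
\[
\om_\KE\ge\frac{e^{-(K+1)\osc\f}}{n(K+1)}\;\om .
\]
\end{rem}

\subsection{The case of isolated singularities}

Theorem~\ref{thmB} also has a purely local consequence, which was not needed above. It gives strict positivity near the singular point in the local situation of \cite[\S3]{GGZ}, without smoothability. It does not address the behaviour at the boundary of the domain.

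\begin{cor}
Let $(U,x)$ be a germ of normal isolated singularity with a K\"ahler form $\om$. Let $u$ be a bounded psh function on $U$ such that $dd^cu$ is a K\"ahler form on $U\setminus\{x\}$, satisfying $\Ric(dd^cu)\ge-a\,dd^cu-b\,\om$ there for some $a,b\ge0$. Then $dd^cu\ge c\,\om$ near $x$, for some $c>0$.
\end{cor}

\begin{proof}
By Artin's theorems \cite{Art68}, \cite[Theorem~3.8]{Art69}, an isolated normal singularity is isomorphic to a germ of algebraic variety. Take a projective closure and resolve its other singularities. We may thus assume that $U$ is open in a normal projective variety $Z\subset\mathbb P^N$ which is smooth outside $x=0\in\C^N$. Any two K\"ahler forms are comparable near $x$, so we may also assume that $\om$ is the Fubini-Study form $dd^c\varrho$, where $\varrho=\log(1+|z|^2)$.

Choose $r>0$ with $V:=Z\cap\{\varrho<2r\}\Subset U$. For $M$ large, a regularized maximum $\tilde u$ of $u$ and $M(\varrho-r)$ equals $u$ near $x$ and equals $M(\varrho-r)$ near $\partial V$. Extend $\f:=\tilde u-M(\varrho-r)$ by zero outside $V$. Then $\f$ is bounded, and $T:=M\om+dd^c\f$ is a K\"ahler form on $Z\setminus\{x\}$ which coincides with $dd^cu$ near $x$. It satisfies \eqref{hyp} for suitable constants: near $x$ by assumption, and elsewhere by compactness. Now apply Theorem~\ref{thmB} on $(Z,M\om)$.
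\end{proof}

\begin{rem}
Two hypotheses of Theorem~\ref{thmB} cannot be dropped.

\noindent$\circ$ It is not enough to have \eqref{hyp} outside a divisor. Consider a form on $\mathbb P^1$ which equals $|z|^2\,i\,dz\wedge d\bar z$ near $0$ and is K\"ahler elsewhere.

\noindent$\circ$ The statement fails on non-compact spaces, as B\l ocki's example \cite{Blo} shows. The psh function $u=(1+|z_1|^2)|z_2|$ on the unit ball of $\C^2$ is bounded and has constant Monge-Amp\`ere density, so $\Ric(dd^cu)=0$. But $u$ vanishes on $\{z_2=0\}$, so $dd^cu$ dominates no K\"ahler form.
\end{rem}

\end{document}
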